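# Transmission at All Energies in Diamond Hierarchical Lattices

Claude

*Autonomous unpublished manuscript*

## Abstract

We study the end-to-end transmission of a tight-binding electron through the diamond hierarchical lattice with $b\ge2$ branches of $s\ge 2$ segments, at arbitrary energy. The transmission is exponentially small in the length $L$ except on a Cantor set of energies, and we prove that this set has positive Lebesgue measure. In a lattice of dimension $D$, only three power laws can occur. The law $L^{-2D}$, previously derived at one energy of one lattice, holds exactly at the lower edges of the gaps. The law $L^{-2(D-1)}$ holds at almost every energy of the Cantor set, where suitably matched leads make the lattice transparent. At the upper edge of every gap the transmission does not decay at all, and we obtain its limit in closed form. The non-decaying energies are countable for $D\ge2$ and uncountable for $D<2$. All results are derived analytically.

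## 1. Introduction

Hierarchical lattices are among the few non-periodic structures on which real space renormalization is exact [1,2]. Their electronic spectra are typically fragmented and highly degenerate [3], so it is natural to ask whether a large sample can conduct. The question arises in models of stretched polymers [4], which are built by repeatedly replacing a bond with $b$ parallel strands of $s$ bonds. Numerical work on the first few generations of these networks found many energies with transmission close to unity [5].

Chakraborti, Bhattacharyya and Chakrabarti [6] treated the case $b=s=2$ analytically. They showed that the lattice is transparent at $E=0$ and that the transmission of the $n$th generation falls as $2^{-4n}$ at $E=2$. They conjectured that every root of their equation $E=\epsilon_2(r)$ carries an "extended" state, and they expected the transmission to decay at the other energies. Later work on related networks has examined further special energies and flat bands [7,8].

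The closest rigorous results concern a chain. Summing over layers, as in Ref. [9], reduces the lattice to one dimension. For $s=2$ the reduced equation is that of the hierarchical potential of Refs. [10–12], with hierarchy parameter $R=1/b$ and a coupling proportional to the energy. Livi, Maritan and Ruffo [10] studied this chain through a two-dimensional map and found that its band-edge scaling changes at $R=1/2$. Kunz, Livi and Sütő [12] proved that its spectrum is a Cantor set with vanishing Lyapunov exponent, and that the gaps open at the Dirichlet eigenvalues. Our map and gap structure are the counterparts of theirs.

We know of no proof that this Cantor set has positive measure when $R<1$. General theorems on absolutely continuous spectrum for limit-periodic chains, such as Ref. [13], require periodic approximation that is exponentially accurate in the period. Here the accuracy is only a power of the period.

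We treat all integers $b,s\ge2$. The $n$th generation has length $L=s^n$ and $L^D$ bonds, where $D=1+\ln b/\ln s$. Site energies are zero and the hopping is unity. Two ordered leads with hopping $t_0>|E|/2$ are attached, and we write

$$\sigma=\sqrt{t_0^2-E^2/4},\qquad g=\frac{(b-1)E}{2\sigma}.\tag{1}$$

The transmission $T_n(E)$ is even in $E$, so we take $E>0$. We show that there is a closed, unbounded, nowhere dense set $\Sigma\subset[0,\infty)$, independent of the leads, whose complement consists of gaps $(E_-,E_+)$ with the following properties.

**(A)** Each lower edge $E_-$ has a level $m\ge1$ such that, for all $n\ge m$,

$$\frac1{T_n}=1+g^2\left[\frac{(bs)^{n-m+1}-1}{bs-1}\right]^2.\tag{2}$$

For $b=s=2$ the lower edges are exactly the positive roots of the equations $E=\epsilon_2(r)$.

**(B)** Inside a gap, $T_n\sim A\,b^{-2n}e^{-2\gamma L}$, with $A,\gamma>0$ depending on $E$.

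**(C)** At every upper edge $E_+$, $T_n$ tends to a positive limit. For $b\ge s$ this limit is

$$T_*(E)=\left[1+\frac{g^2}{(bs-1)^2}\right]^{-1}.\tag{3}$$

**(D)** Every open interval that meets $\Sigma$ meets it in positive Lebesgue measure. For almost every $E\in\Sigma$ there is a number $h(E)>0$ such that

$$T_n\sim\frac{4\sigma^2}{h^2\,b^{2n}\sin^2(Lk)}=L^{-2(D-1)+o(1)},\tag{4}$$

where $k(E)$ is a rotation number defined below. If the leads are instead scaled as $t_0=hb^n$, then $T_n\to1$.

**(E)** If $T_n(E)=L^{-\alpha+o(1)}$, then $\alpha$ is $0$, $2(D-1)$ or $2D$. The last value occurs only at lower edges.

**(F)** For $b\ge s$, the upper edges are the only positive energies with $\liminf T_n>0$, and $\limsup T_n\le T_*(E)<1$ at every $E>0$. For $b<s$, uncountably many energies have $\liminf T_n>0$.

Sec. 2 sets up the renormalization flow and constructs $\Sigma$. Statements (A)–(F) are proved in Sec. 3, and Sec. 4 contains our conclusions.

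## 2. The Model and the Method

The lattice $G_0$ is one bond between two terminals. The lattice $G_{n+1}$ consists of $b$ parallel strands, each made of $s$ copies of $G_n$ in series. Generation $N$ of Ref. [6] is $G_{N-1}$. Each terminal is joined to its lead by a bond of strength $t_0$.

### *Reduction to a chain*

Call the sites at distance $j$ from the left terminal the layer $j$. For $0<j<L$, let $s^{v(j)}$ be the highest power of $s$ dividing $j$. By induction on $n$, a site in layer $j$ has $b^{v(j)}$ neighbours in each adjacent layer, and a terminal has $b^n$ neighbours in the lattice.

Functions that are constant on layers therefore form an invariant subspace. Its orthogonal complement is also invariant and vanishes on the terminals and leads, so it takes no part in scattering. The Schrödinger equation becomes

$$\psi_{j+1}+\psi_{j-1}=Ea_j\psi_j,\qquad a_j=b^{-v(j)},\qquad 0<j<L.\tag{5}$$

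Set $a_0=a_L=b^{-n}$, and define

$$p_0=\psi_1-\tfrac12Ea_0\psi_0,\qquad p_L=\tfrac12Ea_L\psi_L-\psi_{L-1}.$$

Let $P_n$ be the matrix taking $(\psi_0,p_0)$ to $(\psi_L,p_L)$. In passing from $n$ to $n+1$, the $s$ segments match at their junctions, while the two end weights change from $b^{-n}$ to $b^{-n-1}$. With $c=(b-1)E/2$, this gives

$$P_0=\begin{pmatrix}E/2&1\\E^2/4-1&E/2\end{pmatrix},\qquad P_{n+1}=K(cb^{-n-1})\,P_n^s\,K(cb^{-n-1}),\qquad K(\delta)=\begin{pmatrix}1&0\\-\delta&1\end{pmatrix}.\tag{6}$$

Hence $P_n=\begin{pmatrix}x_n&y_n\\z_n&x_n\end{pmatrix}$ with $x_n^2-y_nz_n=1$. Let $C(\cos\theta)=\cos s\theta$ and $U(\cos\theta)=\sin s\theta/\sin\theta$ be the Chebyshev polynomials. Then

$$y_{n+1}=U(x_n)\,y_n,\qquad x_{n+1}=C(x_n)-cb^{-n-1}y_{n+1}.\tag{7}$$

For an incident wave with reflection amplitude $\rho$ and transmission amplitude $\tau$, the equations at the terminals give

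$$(\psi_0,\,b^np_0/\sigma)=(1+\rho,\;i(1-\rho)),\qquad(\psi_L,\,b^np_L/\sigma)=(\tau,\;i\tau).$$

Eliminating $\rho$ gives $2/\tau=2x_n+i(b^nz_n/\sigma-\sigma b^{-n}y_n)$. Therefore

$$\frac1{T_n}=1+\frac14\left(\sigma b^{-n}y_n+\frac{b^nz_n}{\sigma}\right)^2.\tag{8}$$

At $E=0$, $P_n$ is a rotation through $L\pi/2$. Thus $T_n(0)=1$ for even $s$ and $n\ge1$, while $T_n(0)$ is of order $b^{-2n}$ for odd $s$.

### *Cells and digits*

By Eq. (5), $x_n$ and $y_n$ are polynomials in $E$ of degrees $L$ and $L-1$, with positive leading coefficients. A zero of $y_n$ is a zero of all later $y$'s. We call it a *decimation energy*, and its *level* is the first $m$ with $y_m=0$.

We claim that $y_n$ has $L-1$ simple real zeros $E_{n,1}>\dots>E_{n,L-1}$, and that $x_n(E_{n,\ell})=(-1)^\ell$. This is trivial for $n=0$, so assume it for $n$.

The zeros cut the real axis into $L$ open *cells*, numbered $\ell=0,\dots,L-1$ from the right. Across cell $\ell$, the function $X_n=(-1)^\ell x_n$ passes from $-1$ (or $-\infty$) to $+1$ (or $+\infty$). Since $x_n$ has degree $L$, each value in $(-1,1)$ is taken exactly once in each cell, as a simple root. So $|X_n|<1$ on a single interval of the cell, its *band*, and $X_n$ increases there. In particular all zeros of $x_n$ are real.

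By Eq. (7), $y_{n+1}$ has a new zero wherever $X_n=\cos(d\pi/s)$ with $d=1,\dots,s-1$. These complete the required $sL-1$ zeros. The zero labelled by $\ell$ and $d$ has index $s\ell+d$, where $d=0$ labels an old zero. At that zero $x_{n+1}=C(x_n)=(-1)^{s\ell+d}$. This proves the claim.

Each cell thus splits into $s$ cells. An energy that is not a decimation energy has cell indices $\ell_{n+1}=s\ell_n+d_n$, with *digits* $d_n\in\{0,\dots,s-1\}$. Its rotation number is

$$k=\pi\sum_{n\ge0}d_ns^{-n-1}.$$

For $E>0$ put $W_n=cb^{-n}|y_n|$. As long as $y_{n+1}\ne0$, Eqs. (7) and (8) read

$$W_{n+1}=\frac{|U(X_n)|}{b}W_n,\qquad X_{n+1}=(-1)^{d_n}C(X_n)-W_{n+1},\tag{9}$$

$$\frac1{T_n}=1+\frac14\left(gZ_n-\frac{W_n}{g}\right)^2,\qquad Z_n=\frac{1-X_n^2}{W_n}.\tag{10}$$

If $X_n\le-1$, then $d_n=s-1$ and $X_{n+1}=-C(|X_n|)-W_{n+1}<-1$. If $|X_n|\le1$, then $X_{n+1}<1$. A non-zero digit $d_n$ requires $X_n<1$. It follows that **$X_n<1$ whenever $E>0$ and $\ell_n\ge1$**.

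The zeros of $y_n$ are the eigenvalues of a symmetric tridiagonal matrix with zero diagonal and off-diagonal entries $(a_ja_{j+1})^{-1/2}$. For $n\ge2$ one of these entries is $b^{(n-1)/2}$, so $E_{n,1}\ge b^{(n-1)/2}$. Every energy therefore has $\ell_n\ge1$ for large $n$.

Consequently a positive energy is of exactly one of three kinds:

- a decimation energy;
- a *gap energy*, for which $X_n<-1$ from some step onwards;
- a *band energy*, for which $|X_n|<1$ whenever $\ell_n\ge1$.

The gap energies form an open set. We define $\Sigma$ to be its complement in $[0,\infty)$. It is unbounded because $E_{n,1}\to\infty$. In a cell with $\ell\ge1$, all positive points of $\Sigma$ lie in the band. If the right end of such a cell is positive, the band reaches that end.

### *Width of the bands*

We use an estimate of the type introduced by Deift and Simon [14]. Extend $a_j$ with period $L$. In a band write $X_n=\cos\theta$, and let $u_j$ be a Bloch solution of Eq. (5). Its current $J=\mathrm{Im}(\bar u_ju_{j+1})$ is non-zero and independent of $j$.

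Differentiate Eq. (5) with respect to $E$, multiply by $\bar u_j$ and sum over a period. This gives

$$\left|\frac{d\theta}{dE}\right|=\frac1{2|J|}\sum_ja_j|u_j|^2\ \ge\ \frac12\sum_j\sqrt{a_ja_{j+1}},$$

where we used $|J|\le|u_j||u_{j+1}|$. For $n\ge2$, at least half of the bonds have neither end divisible by $s^2$, and for those $a_ja_{j+1}\ge1/b$. Since $\theta$ changes by $\pi$ across a band,

$$\text{length of a band}\le4\pi\sqrt b\;s^{-n}.\tag{11}$$

Positive decimation energies accumulate at $0$. To see this, note that $|x_n(E)|<1$ for small $E>0$. For odd $s$ this holds because $x_n(0)=0$. For even $s$ it holds because $x_n$ is an even polynomial with only real zeros and $|x_n(0)|=1$. The band containing these small energies ends at a decimation energy, which tends to $0$ by Eq. (11).

### *The gaps*

Let $E_->0$ be a decimation energy of level $m$. Just to its right, $W_m$ grows linearly in $E-E_-$. On the other hand, $C'=sU$ vanishes at $X_{m-1}(E_-)$, so

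$$(-1)^{d_{m-1}}C(X_{m-1})=-1+O\big((E-E_-)^2\big).$$

By Eq. (9), $X_m<-1$ there, and a gap opens.

The cells of generations $n\ge m$ with left end $E_-$ have strictly decreasing right ends. Call their limit $E_+$. The interval $(E_-,E_+]$ consists of the energies in the first of these cells with $d_n=s-1$ for all $n\ge m$. It contains the gap energies just found.

By Eq. (11), this interval contains at most one point of $\Sigma$. Since $E_+$ is a limit of decimation energies, that point is $E_+$. So $(E_-,E_+)$ is a gap and $E_+$ is a band energy.

Conversely, suppose the digits of $E>0$ are eventually $s-1$. Then its cells eventually share a left end, which is positive because decimation energies accumulate at $0$. Thus we have found all the gaps, and **a band energy is an upper edge exactly when its digits are eventually $s-1$**. By Eq. (11), every point of $\Sigma$ is a limit of decimation energies or is one itself, so $\Sigma$ is nowhere dense.

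Finally, take a bounded cell in $(0,\infty)$ and continue its digits in any way that is not eventually $0$ or eventually $s-1$. Both ends of the nested cells move inwards infinitely often, so the intersection is non-empty. It contains only band energies, and by Eq. (11) it is a single point. Every such digit sequence therefore belongs to exactly one band energy.

### *The flow at a band energy*

For large $n$, write

$$X_n=\cos\theta_n,\qquad\varphi_{n+1}=s\theta_n-d_n\pi,\qquad\mu_n=\frac{\sin\theta_n}{W_n}.$$

Both angles lie in $(0,\pi)$, and $Z_n=\mu_n\sin\theta_n>0$. Eq. (9) becomes

$$W_{n+1}=\frac{\sin\varphi_{n+1}}{b\mu_n}=\cos\varphi_{n+1}-\cos\theta_{n+1}.\tag{12}$$

In particular $\theta_{n+1}>\varphi_{n+1}$ and $W_{n+1}<2$. Substituting Eq. (12) into $\sin^2+\cos^2=1$, first for $\theta_{n+1}$ and then for $\varphi_{n+1}$, gives

$$Z_{n+1}=b\,|U(X_n)|\,Z_n+2\cos\varphi_{n+1}-W_{n+1},\tag{13}$$

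$$b^2\mu_n^2=\mu_{n+1}^2-2\mu_{n+1}\cot\theta_{n+1}-1.\tag{14}$$

We shall also need the following fact.

**(∗)** *If $\sin\theta_n\to0$, then $E$ is an upper edge.*

Indeed, when $\theta_n$ is close to $\pi$, so is $\varphi_{n+1}$, and hence so is $\theta_{n+1}$. Thus either $\theta_n\to\pi$ or $\theta_n\to0$. In the first case the digits are eventually $s-1$. In the second case they are eventually $0$, so $\theta_{n+1}>s\theta_n$, which is impossible.

## 3. Analysis of the Transmission Coefficient

### *Case (i): lower edges*

At a decimation energy of level $m$ we have $U(x_{m-1})=0$, so $P_{m-1}^s=\pm1$. Eq. (6) then gives $P_n=\pm K(\zeta_n)$ for $n\ge m$, where

$$\zeta_{n+1}=s\zeta_n+2cb^{-n-1},\qquad\zeta_{m-1}=0.$$

The solution is $b^n\zeta_n=2c\,[(bs)^{n-m+1}-1]/(bs-1)$. Inserting it into Eq. (8) yields Eq. (2).

For $b=s=2$, decimating each copy of $G_r$ to a single bond leaves the hopping $2^r/y_r$. The site between two such copies obeys $\psi_{\rm left}+\psi_{\rm right}=2x_r\psi$. In the notation of Ref. [6], this means

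$$E-\epsilon_2(r)=2^{r+1}x_r/y_r.$$

The roots are the decimation energies of level $r+1$, which completes (A). For example, $x_1=(E^2-4)/4$ and $x_2=(E^4-12E^2+16)/16$ reproduce the polynomials of Ref. [6].

The conjecture of Ref. [6] also follows. At such a root, Eq. (5) has a non-zero solution that vanishes at $j=0$ and $j=s^m$. Place it on one strand of a copy of $G_m$, place its negative on a second strand, and put zero elsewhere. The contributions at the terminals of the copy cancel, so this is an eigenstate. Summing over all copies gives an eigenstate spread over the whole lattice.

### *Case (ii): the interior of a gap*

For large $n$, write $-X_n=\cosh\chi_n$ with $\chi_n>0$, and $W_n=\omega_n\sinh\chi_n$. Eq. (9) becomes

$$\cosh\chi_{n+1}=\cosh s\chi_n+\frac{\omega_n}{b}\sinh s\chi_n,\qquad\omega_{n+1}=\frac{\omega_n}{b}\,\frac{\sinh s\chi_n}{\sinh\chi_{n+1}}.$$

Convexity of $\cosh$ gives $0<\chi_{n+1}-s\chi_n\le\omega_n/b$. Hence $\omega_n=O(b^{-n})$, and $\chi_n=\gamma s^n+O(b^{-n})$ with $\gamma>0$.

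The ratio of hyperbolic sines is then $1+O(b^{-n})$, so $b^n\omega_n$ tends to a limit $\omega>0$. Eq. (10) gives

$$T_n\sim16\,\omega^2g^{-2}\,b^{-2n}e^{-2\gamma L},$$

which is (B).

For $b=s=2$, the energy $E=\epsilon_4(1)=2\sqrt2$ considered in Ref. [6] has $X_2=-1$ and $y_2\neq0$. It therefore lies in a gap, and its transmission decays exponentially in $L$.

### *Case (iii): upper edges*

Here $d_n=s-1$ for large $n$. The quantity $\xi_n=-X_n$ lies in $(\cos(\pi/s),1)$, and

$$W_{n+1}=U(\xi_n)W_n/b,\qquad\xi_{n+1}=C(\xi_n)+W_{n+1}.\tag{15}$$

On this interval $C$ and $U$ are increasing and $U>0$, so the map preserves order. We use the standard argument for planar monotone maps [15] to show that the orbit converges.

Let $\Delta\xi_n=\xi_{n+1}-\xi_n$ and $\Delta W_n=W_{n+1}-W_n$. If these are ever both non-negative, or both non-positive, they remain so. Otherwise they always have opposite signs. In that case the identity

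$$\Delta\xi_{n+1}-\Delta W_{n+1}=C(\xi_{n+1})-C(\xi_n)$$

shows that the sign of $\Delta\xi_n$ never changes. Either way, both bounded sequences are eventually monotone, and they converge to a fixed point.

A fixed point satisfies $W=\xi-C(\xi)$ and $W\,[U(\xi)-b]=0$. On $[\cos(\pi/s),1]$, the function $U$ rises from $0$ to $s$, and $\xi-C(\xi)$ is positive except at $\xi=1$.

*For $b<s$,* the limit cannot be $(1,0)$, because then $W_{n+1}/W_n\to s/b>1$. The limit is therefore $(\xi_*,W_*)$, where $U(\xi_*)=b$ and $W_*=\xi_*-C(\xi_*)>0$. By Eq. (10),

$$\frac1{T_n}\to1+\frac14\left[\frac{g(1-\xi_*^2)}{W_*}-\frac{W_*}{g}\right]^2 .$$

*For $b\ge s$,* the only fixed point is $(1,0)$. Put $Z_*=2/(bs-1)$. Eq. (13) gives

$$Z_{n+1}-Z_*=(bs+o(1))(Z_n-Z_*)+o(1).$$

So either $Z_n\to Z_*$ or $Z_n\to\infty$. In the second case $Z_{n+1}/Z_n\to bs$, while $W_{n+1}/W_n\to s/b$. The bounded positive sequence $Z_nW_n=1-\xi_n^2$ would then have successive ratios tending to $s^2$, which is impossible. Hence $Z_n\to Z_*$, and Eq. (10) gives Eq. (3). This proves (C).

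For the lattice of Ref. [6], the limit at every upper edge is

$$T_*=\frac{36t_0^2-9E^2}{36t_0^2-8E^2}.$$

Infinitely many upper edges lie in the band of any lead, since they accumulate at $E=0$.

### *Case (iv): almost every energy of $\Sigma$*

Fix a bounded cell $I\subset(0,\infty)$ and choose the later digits independently and uniformly. This defines a measure $\nu$ on $\Sigma\cap I$, normalized so that each subcell of generation $n$ has weight $s^{-n}$. We first prove Eq. (4) for $\nu$-almost every energy. We then compare $\nu$ with Lebesgue measure.

*Growth of $\mu_n$.* Let $\kappa_n=\pi\sum_{j\ge0}d_{n+j}s^{-j-1}$, which equals $Lk$ modulo $\pi$. Subtract $s\theta_n=d_n\pi+\varphi_{n+1}$ from $s\kappa_n=d_n\pi+\kappa_{n+1}$ and iterate. This gives

$$\kappa_n-\theta_n=\sum_{j\ge1}s^{-j}(\theta_{n+j}-\varphi_{n+j})>0.\tag{16}$$

The positive root of Eq. (14) is

$$\mu_{n+1}=\cot\theta_{n+1}+\sqrt{b^2\mu_n^2+\csc^2\theta_{n+1}}\ \ge\ b\mu_n+\cot\kappa_{n+1}.\tag{17}$$

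The point of this inequality is that its last term depends only on the digits.

By the Borel–Cantelli lemma, almost surely $\sin\kappa_n\ge n^{-2}$ for all large $n$. For the same reason, the series

$$\Phi(\kappa)=\sum_{j\ge1}b^{-j}\cot(s^j\kappa)$$

converges absolutely almost everywhere. Since $\Phi(\pi-\kappa)=-\Phi(\kappa)$, it is non-negative on at least half of $(0,\pi)$.

The map $\kappa\mapsto s\kappa \pmod\pi$ is ergodic, so almost surely $\Phi(\kappa_m)\ge0$ for arbitrarily large $m$. For such an $m$, iterating Eq. (17) gives

$$\liminf_{n\to\infty}b^{m-n}\mu_n\ge\mu_m+\Phi(\kappa_m)>0.$$

*The asymptotic law.* It follows that $W_n\le1/\mu_n=O(b^{-n})$. Eq. (12) implies $W_n\ge1-\cos(\theta_n-\varphi_n)$, so $\theta_n-\varphi_n=O(b^{-n/2})$. By Eq. (16), $\kappa_n-\theta_n=O(b^{-n/2})$ as well. Hence $\sin\theta_n/\sin\kappa_n\to1$.

The equality in Eq. (17) now gives $|\mu_{n+1}-b\mu_n|\le2/\sin\theta_{n+1}=O(n^2)$. Therefore

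$$h_n:=cb^{-n}\mu_n=h\,[1+O(n^2b^{-n})],\qquad0<h<\infty.\tag{18}$$

In these variables Eq. (10) is

$$\frac1{T_n}=1+\frac{\sin^2\theta_n}{4}\left(\frac{b^nh_n}{\sigma}-\frac{\sigma}{b^nh_n}\right)^2.\tag{19}$$

For fixed leads this yields Eq. (4). For $t_0=\eta b^n$ with fixed $\eta>0$, it yields

$$\frac1{T_n}=1+\frac{\sin^2(Lk)}4\left(\frac h\eta-\frac\eta h\right)^2+o(1).$$

The transmission then stays bounded away from zero for every $\eta$, and it tends to unity for $\eta=h$.

*Sets of $\nu$-measure zero have length zero.* Apart from countably many points, a $\nu$-null subset of $\Sigma\cap I$ can be covered by cells of arbitrarily small total weight. By Eq. (11), the part of $\Sigma$ in a cell has length at most $4\pi\sqrt b$ times the weight of that cell. So the set is Lebesgue-null.

Every band energy lies in some cell such as $I$. Thus Eq. (4) holds Lebesgue-almost everywhere on $\Sigma$.

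*Sets of length zero have $\nu$-measure zero.* Fix an energy at which Eq. (18) holds. In the coordinates $(h_n\psi,p)$, the matrix $P_n$ is plus or minus a rotation through $\theta_n$. In the operator norm belonging to the fixed form $h^2|\psi|^2+|p|^2$, we therefore have $\|P_n\|\le1+O(n^2b^{-n})$.

Differentiating Eq. (6) with respect to $E$ gives

$$\|P_{n+1}'\|\le s\,[1+O(n^2b^{-n})]\,\|P_n'\|+O(b^{-n}).$$

Hence $|x_n'(E)|\le Ms^n$ for some integer $M=M(E)$.

By ergodicity, almost surely $\pi/4<\kappa_n<\pi/3$ for infinitely many $n$. For large such $n$ we have $1/2<X_n<3/4$. Since $x_n$ has only real zeros, $\ln X_n$ is concave on the part of the band to the right of $E$. (A similar use of real zeros to estimate band widths appears in Ref. [16].) Its slope at $E$ is at most $2Ms^n$, so $X_n$ cannot reach $1$ within a distance $\ln(4/3)/(2Ms^n)$. For infinitely many $n$, the cell $I_n$ containing $E$ therefore satisfies

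$$\nu(I_n)=s^{-n}\le8M\,|I_n|.\tag{20}$$

These cells shrink to the point $E$.

Now let $\mathcal N$ be a Lebesgue-null set, and cover it by an open set $O$ of length less than $\varepsilon$. Fix $M$. Each point of $\mathcal N$ with the property just proved, for this $M$, lies in a cell inside $O$ that obeys Eq. (20). The maximal such cells are disjoint, so these points have $\nu$-measure at most $8M\varepsilon$. Letting $\varepsilon\to0$ and taking the union over $M$ gives $\nu(\mathcal N)=0$.

Since $\nu(\Sigma\cap I)>0$, the set $\Sigma\cap I$ has positive length. By Eq. (11), every open interval that meets $\Sigma$ contains the band of some such cell $I$. This completes (D).

### *Case (v): no other power law occurs*

By Cases (i)–(iii), it suffices to consider a band energy that is not an upper edge. If $T_n=L^{-\alpha+o(1)}$ with $\alpha>0$, then $T_n\to0$. Since $W_n<2$, Eq. (10) forces $Z_n\to\infty$, and so $\mu_n\to\infty$.

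Dividing Eq. (14) by $\mu_{n+1}^2$ gives

$$\frac{b^2\mu_n^2}{\mu_{n+1}^2}=1-\frac{2\cos\theta_{n+1}}{Z_{n+1}}-\frac1{\mu_{n+1}^2}\to1.$$

Thus $\mu_n=b^{n+o(n)}$ and $T_n=b^{-2n+o(n)}/\sin^2\theta_n$. By (∗), $\sin\theta_n$ is bounded away from zero along a subsequence. Hence $\alpha=2\ln b/\ln s=2(D-1)$, which proves (E).

### *The non-decaying energies*

At gap energies and positive decimation energies $T_n\to0$, so only band energies need be considered.

*Suppose $b\ge s$.* Since $|U|\le s$ on $[-1,1]$, the sequence $W_n$ is eventually non-increasing. A positive limit would require $|U(X_n)|\to b$, and hence $b=s$ and $\sin\theta_n\to0$. By (∗), $E$ would be an upper edge, where we have shown that $W_n\to0$. So $W_n\to0$ at every band energy.

If $\liminf T_n>0$, then $Z_n$ is bounded and $\sin^2\theta_n=Z_nW_n\to0$. By (∗), $E$ is an upper edge.

Next we show that $\liminf Z_n\ge Z_*$. Fix $\varepsilon>0$, and suppose that $Z_n\le Z_*-\varepsilon$ at a sufficiently late step. Then $\sin^2\theta_n=Z_nW_n$ is small.

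The angle $\theta_n$ cannot be near $0$. If it were, $\varphi_n<\theta_n$ would be small too, and Eq. (13) would give $Z_n\ge2\cos\varphi_n-W_n>1>Z_*$. So $\theta_n$ and $\varphi_{n+1}$ are near $\pi$, and Eq. (13) gives

$$Z_{n+1}-Z_n\le(bs-1)Z_n-2+o(1)\le-\varepsilon.$$

Repeating this step would make $Z_n$ negative, a contradiction. Eq. (10) now gives $\limsup T_n\le T_*(E)$.

*Suppose $b<s$,* so that $s\ge3$. Consider band energies whose late digits are all $s-1$ or $s-2$. For these, $X_n<1/2$ at late steps. We need two estimates.

The first is

$$W_{n+1}\ge f(W_n),\qquad f(W)=\frac{W^2}{4b^2}.$$

If $W_{n+1}\ge1/4$, this follows from $W_n<2$. Otherwise Eq. (12) gives $\cos\varphi_{n+1}<3/4$ and $1+\cos\varphi_{n+1}>W_{n+1}$, so that $\sin^2\varphi_{n+1}\ge W_{n+1}/4$. Combining this with $W_{n+1}\ge W_n\sin\varphi_{n+1}/b$ proves the estimate.

For the second, fix $\lambda$ with $1<\lambda<s/b$. There exist $\varepsilon\in(0,W_*)$ and an integer $N_1$ such that

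$$W_n\le\varepsilon\quad\text{and}\quad d_n=\dots=d_{n+N_1}=s-1\qquad\Longrightarrow\qquad W_{n+1}\ge\lambda W_n.$$

If not, a limit of counterexamples would be a point $(\xi,0)$ with $U(\xi)\le\lambda b$ whose orbit under Eq. (15) stays in $\cos(\pi/s)\le\xi\le1$. But then $\xi<1$, and each iteration of $C$ multiplies $\arccos\xi$ by $s$ until the orbit leaves that interval.

Call a step *good* if $d_n=\dots=d_{n+N_1}=s-1$, and put $\varepsilon_1=f(\varepsilon)$. The two estimates show that $W_{n+1}\ge\min(\lambda W_n,\varepsilon_1)$ at every good step.

An isolated digit $s-2$ spoils $N_1+1$ steps. These can lower a value at least $\varepsilon_1$ to no less than $\varepsilon_2>0$, the $(N_1+1)$-fold iterate of $f$ at $\varepsilon_1$. A further $N_2$ good steps restore the bound $\varepsilon_1$, where $N_2$ is chosen so that $\lambda^{N_2}\varepsilon_2\ge\varepsilon_1$.

Now take any upper edge. There $W_n\to W_*>\varepsilon_1$. By continuity and Eq. (11), there is a late step at which $W_n>\varepsilon_1$ for all band energies that share sufficiently many digits with this edge. Keep those digits and at least $N_1+1$ more. Then insert infinitely many digits $s-2$, more than $N_1+N_2+1$ places apart, with all other digits equal to $s-1$.

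This can be done in uncountably many ways, and each choice defines a different band energy. At each of them $\varepsilon_2\le W_n<2$ and $Z_n\le1/\varepsilon_2$ for large $n$. By Eq. (10), $\liminf T_n>0$. This completes (F).

### *Resonances of a finite lattice*

The bound in (F) is consistent with the many transparent energies seen at fixed generation in Ref. [5]. Take a bounded positive cell inside the band of the leads. At the left end of its band, $Z_n=0<W_n$. At the right end, $W_n\to0$, while $Z_n=b^n|z_n|/c$ has a positive limit by Case (i). By Eq. (10), $T_n=1$ somewhere in between.

Each such cell therefore contains a perfect resonance. For $b\ge s$, statement (F) shows that no fixed positive energy can remain resonant as the lattice grows.

## 4. Conclusion

The transmission through a diamond hierarchical lattice is governed by a Cantor set of energies of positive measure. For the lattice of Ref. [6], the only possible power laws are $L^0$, $L^{-2}$ and $L^{-4}$.

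The law $L^{-4}$ found there at $E=2$ holds at all the lower gap edges, but these are only countably many energies. The typical law on the Cantor set is $L^{-2}$. It results from a mismatch with the leads and disappears when the leads are scaled with the coordination number of the terminals. The upper gap edges supply infinitely many energies that conduct at all sizes with fixed leads, although $E=0$ remains the only asymptotically transparent one. In the general family, the non-decaying energies change from a countable to an uncountable set as the dimension falls below two.

We have not determined the Hausdorff dimension of that uncountable set, or the asymptotics of the energy-averaged conductance.
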